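\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}

\title{A short proof of coexistence of infinite clusters\\ for percolation and the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Lang proved that, slightly above criticality, the complement of the infinite bond percolation cluster on $\Z^d$ dominates a supercritical site percolation when $d\ge9$. They proved the same for the plus spins in the Ising minus phase when $d\ge8$. Their proof is computer-assisted. We give a short proof that can be checked by hand. The main step is a martingale argument showing that the site percolation threshold is at most $B/(1+B)$, where $B$ is the sum of the squared hitting probabilities of simple random walk. A little more arithmetic extends both theorems to all $d\ge7$.
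\end{abstract}

\maketitle

\section{Introduction}

Let $p_c^b=p_c^b(d)$ and $p_c^s=p_c^s(d)$ be the critical probabilities of bond and site percolation on $\Z^d$. In bond percolation with parameter $p$, let $\mathcal X_p$ be the set of vertices that lie in no infinite open cluster. Let $p_{\rm fin}$ be the supremum of those $p$ for which $\mathcal X_p$ contains an infinite connected subset of $\Z^d$ with positive probability. Let $\beta_c$ be the critical inverse temperature of the Ising model with weights $\exp(\beta\sum_{xy}\sigma_x\sigma_y)$, where the sum is over nearest-neighbour edges. The \emph{minus phase} is the infinite-volume limit with minus boundary conditions.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] For each $d\ge9$ there is $\epsilon_d>0$ such that, for every $p<p_c^b+\epsilon_d$, the set $\mathcal X_p$ stochastically dominates a site percolation with parameter larger than $p_c^s$. In particular, $p_{\rm fin}>p_c^b$.
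\item[(b)] For each $d\ge8$ there is $\epsilon_d>0$ such that, for every $\beta\in[0,\beta_c+\epsilon_d)$, the plus spins in the minus phase stochastically dominate a site percolation with parameter larger than $p_c^s$. In particular, they percolate.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Theorem~\ref{main} is due to Jiang and Lang \cite{JL} and is, to our knowledge, the best previous result. Earlier, Grimmett, Holroyd and Kozma \cite{GHK} proved $p_{\rm fin}>p_c^b$ for $d\ge19$. This extends to $d\ge11$ by the work of Fitzner and van der Hofstad \cite{FH}, and Bock, Damron, Newman and Sidoravicius \cite{BDNS} reached $d\ge10$. Aizenman, Bricmont and Lebowitz \cite{ABL} proved percolation of the minority spins for large $d$.

The proof in \cite{JL}, the only one we know of, has two parts. The first consists of two domination inequalities. For percolation it uses the infinite marriage theorem, a measurable selection and the lifting theorem of Martineau, Poudevigne and Rax \cite{MPR}. For the Ising model it uses a theorem of Liggett and Steif \cite{LS} and a free energy estimate.

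The second and harder part bounds $p_c^b$ and $p_c^s$ from above. A second moment computation for a family of partly oriented paths reduces these bounds to the spectral radii of two $5\times5$ matrices. The radii are bounded by computer, one dimension at a time, from $500$-term series and tabulated test vectors. Large dimensions are treated by a separate comparison with the random-cluster model.

\subsection*{What is new}
We replace the whole second part by one inequality, which we believe is new. Let $(S_n)$ be simple random walk on $\Z^d$, with law $\bP_z$ when started at $z$. Put
\[
h(z)=\bP_z(S\text{ visits }0),\qquad B=\sum_{z\ne0}h(z)^2 .
\]
Throughout, $d\ge5$, so that $B<\infty$ (see Section~\ref{sec:B}).

\begin{proposition}\label{key}
$p_c^s\le B/(1+B)$.
\end{proposition}

An estimate of $B$ from the two-step and four-step return probabilities then gives $p_c^s<1/d$ for all $d\ge9$ at once. This is the only threshold estimate needed for Theorem~\ref{main}(a). We also prove the two domination inequalities of \cite{JL} directly. The one for percolation follows from a plain exploration. The one for the Ising model is the argument of \cite{LS}, cut down to the case at hand. Finally, a few more return probabilities give a stronger result.

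\begin{theorem}\label{seven}
Both parts of Theorem~\ref{main} hold for every $d\ge7$.
\end{theorem}

\subsection*{Results used}
The only percolation result we quote is the classical inequality $p_c^b\le p_c^s$ \cite[Theorem~1.33]{G}. For the Ising model we use the spatial Markov property, monotonicity in the boundary condition and, as in \cite{JL}, the infrared bound. These are stated in Section~\ref{sec:ising}. We also use the standard fact that stochastic domination on $\Z^d$ follows from domination on every finite subset, by taking a weak limit of monotone couplings.

\section{Proof of Proposition~\ref{key}}\label{sec:key}

We explore the cluster of the origin while maintaining a function that is harmonic at the unrevealed vertices. When a vertex is revealed, the value there is multiplied by $1/p$ if the vertex is open and by $0$ if it is closed. The flux of this function out of a large box is a martingale, and it ends at zero unless the cluster reaches the boundary.

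The weights $1/p$ and $0$ are those of Kesten's second moment method for oriented percolation \cite{CD}. Updating a harmonic function along an exploration is an idea familiar from the harmonic explorer \cite{SS} and the Gaussian free field. Here it removes the need for an orientation.

Write $G(z)=\sum_{n\ge0}\bP_z(S_n=0)$ and $g=G(0)$, so that $G=gh$. Fix $p$ with $B/(1+B)<p<1$ and put $\lambda=(1-p)/p$. Then $\lambda B<1$. Let $\omega\in\{0,1\}^{\Z^d}$ be site percolation with parameter $p$, conditioned on the origin being open. Let $\Lambda$ be a finite box centred at $0$, and let $\partial\Lambda$ be the set of its vertices that have a neighbour outside $\Lambda$.

\subsection*{Flux}
Let $Pf(z)$ be the average of $f$ over the neighbours of $z$, and call $f$ harmonic at $z$ if $Pf(z)=f(z)$. For $f$ vanishing outside $\Lambda$, define
\[
\Phi(f)=\sum_{z\in\Lambda}\bigl(f(z)-Pf(z)\bigr)=\sum_{z\in\partial\Lambda}f(z)\,\bP_z(S_1\notin\Lambda).
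\]
The two sums agree because $P$ is symmetric. For $x\in\Lambda$, let $G_x(z)$ be the expected number of visits to $x$ by the walk from $z$ before it hits $\Lambda^c$. Then $G_x-PG_x=\mathbf 1_{\{x\}}$ on $\Lambda$, so $\Phi(G_x)=1$.

For $R\subset\Lambda\setminus\{x\}$, let
\[
\varphi_{x,R}(z)=\bP_z(S\text{ hits }x\text{ before }R\cup\Lambda^c),
\]
where time $0$ counts as a hit. This function equals $1$ at $x$, vanishes on $R\cup\Lambda^c$, and is harmonic elsewhere. It is nonnegative and is bounded above both by $h(\cdot-x)$ and by $G_x$. The second formula for $\Phi$ shows that $\Phi$ is monotone. Hence
\begin{equation}\label{phi}
\sum_{z\ne x}\varphi_{x,R}(z)^2\le B,\qquad 0\le\Phi(\varphi_{x,R})\le1 .
\end{equation}

\subsection*{The exploration}
Start with the revealed set $R_0=\{0\}$ and the function $u_0=G_0$. If some vertex of $\Lambda\setminus R_t$ is adjacent to an open vertex of $R_t$, let $x$ be the first such vertex in a fixed order. Reveal $\omega_x$ and set
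\begin{equation}\label{update}
R_{t+1}=R_t\cup\{x\},\qquad
u_{t+1}=u_t+\Bigl(\frac{\omega_x}{p}-1\Bigr)u_t(x)\,\varphi_{x,R_t}.
\end{equation}
If there is no such vertex, the exploration has stopped and we change nothing. It has stopped by time $n=|\Lambda|$.

The update leaves the values on $R_t\cup\Lambda^c$ unchanged and gives $u_{t+1}(x)=\omega_xu_t(x)/p$. By induction, $u_t$ vanishes outside $\Lambda$ and at the closed vertices of $R_t$, and it is harmonic on $\Lambda\setminus R_t$.

At time $n$, no vertex of $\Lambda\setminus R_n$ has an open neighbour in $R_n$. So $u_n$ vanishes on the outer boundary of the finite set $\Lambda\setminus R_n$, and hence on that set, by the maximum principle. Thus $u_n$ is supported on the open vertices of $R_n$, all of which belong to the cluster of the origin. Therefore
\begin{equation}\label{reach}
\Phi(u_n)\ne0\quad\Longrightarrow\quad\text{an open path joins $0$ to $\partial\Lambda$.}
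\end{equation}

\subsection*{Two moments}
Put
\[
M_t=\Phi(u_t),\qquad N_t=\sum_{z\notin R_t}u_t(z)^2 .
\]
Then $M_0=1$ and $N_0\le g^2B$. Let $\E_t$ denote expectation given the first $t$ steps, and suppose that the exploration has not stopped. Given these steps, the next vertex $x$ is determined, and $\omega_x/p-1$ has mean $0$ and variance $\lambda$. By \eqref{update} and \eqref{phi}, we have $\E_tM_{t+1}=M_t$ and
\begin{align*}
\E_t[M_{t+1}^2]&\le M_t^2+\lambda\,u_t(x)^2,\\
\E_t[N_{t+1}]&=\sum_{z\notin R_t\cup\{x\}}\bigl(u_t(z)^2+\lambda\,u_t(x)^2\varphi_{x,R_t}(z)^2\bigr)
\le N_t-(1-\lambda B)\,u_t(x)^2 .
\end{align*}
So $M_t$ is a martingale and $M_t^2+\frac{\lambda}{1-\lambda B}N_t$ is a supermartingale. It follows that
\[
\E M_n=1,\qquad \E[M_n^2]\le C:=1+\frac{\lambda g^2B}{1-\lambda B}.
\]
By Cauchy--Schwarz, $M_n\ne0$ with probability at least $1/C$. The constant $C$ does not depend on $\Lambda$. Letting $\Lambda\uparrow\Z^d$ in \eqref{reach}, we see that the cluster of the origin is infinite with positive probability. Hence $p_c^s\le p$. \qed

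\section{Estimating $B$}\label{sec:B}

\begin{lemma}\label{num}
We have $p_c^s(d)<1/d$ for $d\ge9$, and $p_c^s(8)<0.14$. Also $g<1.12$ for $d\ge8$.
\end{lemma}

\begin{proof}
Let $m_n=\bP_0(S_{2n}=0)$ and $T=\sum_{n\ge1}(2n-1)m_n$. Then $g=\sum_{n\ge0}m_n$ and
\[
g^2(1+B)=\sum_zG(z)^2=\sum_{j,k\ge0}\bP_0(S_{j+k}=0)=\sum_{n\ge0}(2n+1)m_n=T+2g-1 .
\]
Since $m_1=1/(2d)$, we have $g^2\ge1+1/d$. Also $T\ge3(g-1)-2m_1$. Therefore
\begin{equation}\label{BT}
B=\frac{T-(g-1)^2}{g^2}\le\frac{dT}{d+1},\qquad g\le1+\frac{dT+1}{3d}.
\end{equation}

It remains to bound $T$. By Fourier inversion, $m_n=\E[D^{2n}]$, where $D=\frac1d\sum_{j=1}^d\cos\theta_j$ and $\theta$ is uniform on $[-\pi,\pi]^d$. Integrate by parts in each $\theta_j$, and use $\frac1d\sum_j\sin^2\theta_j\le1-D^2$, which follows from Cauchy--Schwarz. This gives
\[
d\,m_{n+1}=\sum_j\E\bigl[\cos\theta_j\,D^{2n+1}\bigr]
=\frac{2n+1}{d}\sum_j\E\bigl[\sin^2\theta_j\,D^{2n}\bigr]\le(2n+1)(m_n-m_{n+1}),
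\]
that is, $(d+2n+1)m_{n+1}\le(2n+1)m_n$. For $n\ge1$ put
\[
c_n=\frac{2n+1}{d-4}-\frac2{d-2}>0,\qquad b_n=(d+2n-1)\,c_n\,m_n .
\]
Then
\[
b_n-b_{n+1}\ge\bigl[(d+2n-1)c_n-(2n+1)c_{n+1}\bigr]m_n=(2n-1)m_n .
\]
Summing over $n\ge K$, we obtain, for every $K\ge1$,
\begin{equation}\label{tail}
T\le\sum_{n=1}^{K-1}(2n-1)m_n+b_K .
\end{equation}
In particular, $T$, $g$ and $B$ are finite for $d\ge5$.

Take $K=2$. The steps of a closed four-step walk cancel in pairs, and there are three pairings, so $m_2\le3/(2d)^2$. Hence
\[
dT\le\frac12+\frac{3}{4d}\cdot\frac{d+3}{d-4}\cdot\frac{3d-2}{d-2}.
\]
The last two fractions decrease in $d$. For $d\ge9$ we get $dT\le\frac12+\frac{45}{7d}<1+\frac2d$, so \eqref{BT} gives
\[
B<\frac{d+2}{d(d+1)}<\frac1{d-1}.
\]
Proposition~\ref{key} now gives $p_c^s<1/d$. For $d=8$ we get $dT\le185/128<1.45$, so $B<1.45/9$ and $p_c^s<1.45/10.45<0.14$. In both cases $dT<1.45$, so \eqref{BT} gives $g<1+2.45/24<1.12$.
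\end{proof}

The proof also shows that $p_c^s\le T\le\frac1{2d}+\frac{45}{7d^2}$ for $d\ge9$. This recovers the upper bound in Kesten's theorem $p_c^s\sim1/(2d)$ \cite{K}.

\section{Percolation}\label{sec:perc}

The next statement is Proposition~1 of \cite{JL}. We prove it by the kind of exploration classically used to compare bond and site percolation, as in \cite{GS}.

\begin{lemma}\label{domperc}
$\mathcal X_p$ stochastically dominates site percolation with parameter $(1-p)^{2d}$.
\end{lemma}

\begin{proof}
Fix a finite set $\Lambda$. Give each $x\in\Lambda$ its own $2d$ coins $\eta(x,y)$, one for each neighbour $y$. All coins are independent and Bernoulli$(p)$.

Start with $W=\Z^d\setminus\Lambda$. While there is an untested edge $xy$ with $x\notin W$ and $y\in W$, test the first such edge in a fixed order. If $\eta(x,y)=1$, declare it open and add $x$ to $W$. Otherwise declare it closed. When this process ends, give all untested edges independent Bernoulli$(p)$ states. Each edge receives its state from a fresh coin, so the result is bond percolation with parameter $p$.

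At the end, every edge leaving the finite set $\Lambda\setminus W$ is closed, so $\Lambda\setminus W\subset\mathcal X_p$. A vertex whose $2d$ coins all equal $0$ is never added to $W$. Such vertices form a site percolation on $\Lambda$ with parameter $(1-p)^{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $d\ge9$. By Lemma~\ref{num}, $p_c^b\le p_c^s<1/d$. The sequence $(1-1/d)^d$ is increasing and $(9/8)^9<3$. So for every $p\le1/d$,
\[
(1-p)^{2d}\ge(1-1/d)^{2d}\ge(8/9)^{18}>1/9>p_c^s .
\]
Apply Lemma~\ref{domperc} and take $\epsilon_d=1/d-p_c^b$.
\end{proof}

\section{The Ising model}\label{sec:ising}

Let $\mu_A$ be the Ising measure on a finite set $A$ with minus boundary condition, and let $\mu$ be the minus phase. We use three standard facts. For the first two, see \cite[Chapters~3 and~6]{FV}.
\begin{enumerate}
\item[(i)] If $A'\subset A$, then $\mu_A$ conditioned on $\sigma\equiv-1$ on $A\setminus A'$ is $\mu_{A'}$.
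\item[(ii)] If $x\in A$, then $\mu(\sigma_x=-1\mid\sigma_y,\ y\notin A)\le\mu_A(\sigma_x=-1)$ almost surely.
\item[(iii)] For $d\ge3$, $\beta_c\le g/(2d)$. This is the infrared bound of Fr\"ohlich, Simon and Spencer \cite[Theorem~3.1]{FSS}.
\end{enumerate}
The next statement is Proposition~2 of \cite{JL}. The idea of conditioning on the lexicographic past is from \cite{LS}.

\begin{lemma}\label{domising}
If $q(\beta):=1-\frac12(1+\tanh\beta)^d$ is positive, then the plus spins under $\mu$ stochastically dominate site percolation with parameter $q(\beta)$.
\end{lemma}

\begin{proof}
Order $\Z^d$ lexicographically, and let $a$ be the infimum of $\mu_A(\sigma_{\min A}=-1)$ over finite nonempty sets $A$. For any $x$, translating $A$ shows that we may restrict the infimum to sets with $\min A=x$. Such sets contain no predecessor of $x$, so (ii) gives
\[
\mu(\sigma_x=-1\mid\sigma_y,\ y<x)\le a\quad\text{almost surely.}
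\]
If we sample the spins of a finite set in increasing order, each spin is therefore plus with conditional probability at least $1-a$. So the plus spins dominate site percolation with parameter $1-a$.

To bound $a$, let $\Lambda$ be a cube, let $E$ be the set of edges meeting it, and put $\tau=\tanh\beta$. By (i) and the identity $e^{\beta\sigma_x\sigma_y}=(1+\tau\sigma_x\sigma_y)\cosh\beta$,
\[
a^{|\Lambda|}\le\prod_{x\in\Lambda}\mu_{\{y\in\Lambda:\,y\ge x\}}(\sigma_x=-1)=\mu_\Lambda(\sigma\equiv-1)
=\frac{(1+\tau)^{|E|}}{\sum_\sigma\prod_{xy\in E}(1+\tau\sigma_x\sigma_y)}\le\frac{(1+\tau)^{|E|}}{2^{|\Lambda|}} .
\]
For the last step, flip all spins so that the boundary spins are $+1$, and expand the product. Every monomial has a nonnegative sum over $\sigma\in\{\pm1\}^\Lambda$, and the term $1$ contributes $2^{|\Lambda|}$. Since $|E|/|\Lambda|\to d$ as the cube grows, $a\le\frac12(1+\tau)^d$.
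\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By (iii) and Lemma~\ref{num}, $\beta_c<0.56/d$. Let $\beta\le0.56/d$, and recall that $\tanh\beta\le\beta$. If $d\ge9$, then
\[
q(\beta)\ge1-\tfrac12e^{0.56}>0.12>1/9>p_c^s .
\]
If $d=8$, then $q(\beta)\ge1-\frac12(1.07)^8>0.14>p_c^s$. Apply Lemma~\ref{domising} and take $\epsilon_d=0.56/d-\beta_c$.
\end{proof}

\section{Dimensions seven and eight}

This section is not needed for Theorem~\ref{main}. We prove Theorem~\ref{seven} by taking a larger $K$ in \eqref{tail}.

Counting closed walks by the number of steps in each direction gives
\[
m_n=\binom{2n}{n}\frac{a_n(d)}{(2d)^{2n}},\qquad
a_n(d)=\sum_{k_1+\dots+k_d=n}\binom{n}{k_1,\dots,k_d}^2 .
\]
These integers satisfy $a_n(1)=1$ and $a_n(d+1)=\sum_{k=0}^n\binom nk^2a_k(d)$. The recursion gives
\[
(a_1,\dots,a_5)(7)=(7,\ 91,\ 1645,\ 36715,\ 948157),\qquad (a_1,a_2,a_3)(8)=(8,\ 120,\ 2528).
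\]

\subsection*{Part (a) for $d=8$}
With $K=3$, \eqref{tail} gives $T\le m_1+3m_2+\frac{221}{12}m_3<0.151$. By \eqref{BT}, $B<0.135$, so $p_c^b\le p_c^s<0.12$. For $p\le0.12$ we have $(1-p)^{16}\ge0.88^{16}>0.129>p_c^s$, and Lemma~\ref{domperc} applies.

\subsection*{Part (a) for $d=7$}
With $K=5$,
\[
T\le m_1+3m_2+5m_3+7m_4+\tfrac{784}{15}m_5<0.1913,\qquad g\ge1+m_1+\dots+m_5>1.0925 .
\]
By the identity in \eqref{BT},
\[
B<\frac{0.1913-0.0925^2}{1.0925^2}<\frac2{13},
\]
so $p_c^b\le p_c^s<2/15$. For $p\le2/15$ we have $(1-p)^{14}\ge(13/15)^{14}>0.134>2/15$, and Lemma~\ref{domperc} applies.

\subsection*{Part (b) for $d=7$}
The bound $T<0.1913$ and \eqref{BT} give $g<1.12$, so $\beta_c<0.08$ by (iii). For $\beta\le0.08$ we have $q(\beta)\ge1-\frac12(1.08)^7>0.14>2/15>p_c^s$, and Lemma~\ref{domising} applies. This completes the proof of Theorem~\ref{seven}. \qed

\end{document}
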